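\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[]{Pseudoconvex sets and the Fefferman--Jodeit--Perlman inequality on Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a linear contraction cannot increase the spherical measure of a balanced pseudoconvex domain in $\C^r$. For symmetric convex sets this is a theorem of Fefferman, Jodeit and Perlman. We also prove the inequality with the sphere replaced by the link of the cone over any irreducible compact Hermitian symmetric space, including the two exceptional ones. The proof applies H\"ormander's estimate to homogeneous vector bundles on the cone, with metrics obtained by solving a triangular differential equation. As applications, we obtain Anderson's inequality for pseudoconvex sets under all complex elliptical distributions, and a sharp stochastic comparison for coherent state transforms.
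\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^r$, let $D$ be a centrally symmetric convex set, and let $A$ be a linear map with $\|A\|\le1$. Fefferman, Jodeit and Perlman \cite{FJP} proved that
\begin{equation}\label{FJP}
\sigma\{\xi: A\xi\in D\}\ \ge\ \sigma\{\xi:\xi\in D\}.
\end{equation}
Integrating over radii gives Anderson's inequality \cite{And} for Gaussian measures, and its extension to all elliptical distributions, see also \cite{DG}.

In $\C^r$, the counterpart of a symmetric convex set is a balanced pseudoconvex domain. This is a much larger class, since it contains $\{|f|<1\}$ for every homogeneous polynomial $f$. Several theorems of convex geometry have analogues in this setting, notably Berndtsson's complex Pr\'ekopa theorem \cite{Ber,CE} and the correlation inequality of Barthe and Cordero-Erausquin \cite{BC}. Berndtsson's theorem gives \eqref{FJP} for pseudoconvex $D$ when $\sigma$ is replaced by a log-concave radial measure, such as the Gaussian one. It does not apply to a single sphere, which is the case that implies all the others.

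The problem we solve is whether \eqref{FJP} holds for pseudoconvex sets. We have found neither an answer nor a formal conjecture in the literature. It is natural to ask the question more generally, because the sphere of $\C^r$ is the first member of the following family.

Let $G$ be a simply connected simple complex Lie group with maximal compact subgroup $K$. Let $X=G/P$ be an irreducible compact Hermitian symmetric space of $K$, and $X\subset\mathbb P(V)$ its minimal equivariant embedding. Give $V$ a $K$-invariant Hermitian product. The unit vectors lying over $X$ form a $K$-orbit $\Sigma$, and we write $\sigma$ for its invariant probability measure. A function $p$ on $V$ is \emph{circular} if $p(e^{i\theta}\xi)=p(\xi)$ for all real $\theta$.

\begin{thm}\label{main}
Let $p$ be a circular plurisubharmonic function on $V$, and let $g\in\C^*\cdot G\subset\mathrm{GL}(V)$ have operator norm at most $1$. Then, for every $s\in\R$,
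\[
\sigma\{\xi\in\Sigma: p(g\xi)<s\}\ \ge\ \sigma\{\xi\in\Sigma: p(\xi)<s\}.
\]
\end{thm}

Subharmonicity alone compares the averages of $\Phi(p\circ g)$ and $\Phi(p)$ for $\Phi$ convex and increasing. Theorem \ref{main} removes the convexity of $\Phi$, and this depends on the geometry of $\Sigma$. For instance, on the torus $|z_1|=|z_2|=1$ the analogous statement fails for $p=|z_1-z_2|$, $g=\mathrm{diag}(1,\frac12)$ and $s=\frac12$.

Taking $X=\mathbb P^{r-1}$ answers the question above.

\begin{cor}\label{c:ell}
Let $D\subset\C^r$ be a balanced pseudoconvex domain, and $Y$ a random vector in $\C^r$ with unitarily invariant law. If $A,A'$ are matrices with $AA^*\le A'A'^*$, then $\mathbb P(AY\in D)\ge\mathbb P(A'Y\in D)$. In particular, \eqref{FJP} holds for $D$.
\end{cor}

For general $X$, let $V_l$ be the irreducible $G$-module whose highest weight is $l$ times that of $V$, and let $\xi_l$ be a unit highest weight vector. The function $k\mapsto\ip{\phi}{k\xi_l}$ on $K$ is the coherent state transform of $\phi\in V_l$.

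\begin{cor}\label{c:coh}
Let $g\in G$, and let $\|g\|$ be its operator norm on $V_l$. For all $\phi\in V_l$ and $s>0$,
\[
\mathrm{Haar}\{k:|\ip{g\phi}{k\xi_l}|\ge\|g\|s\}\ \le\ \mathrm{Haar}\{k:|\ip{\phi}{k\xi_l}|\ge s\}.
\]
The factor $\|g\|$ cannot be lowered.
\end{cor}

One may expect Theorem \ref{main} to hold on every flag manifold. We do not prove this: our curvature computation uses that $P$ has abelian unipotent radical.

\subsection*{Outline of the paper}
In Section 2 we attach to each irreducible $G$-module $W$ a Hermitian vector bundle on the cone over $X$. We reduce its Nakano semipositivity to an algebraic inequality, which involves Kostant's Laplacian \cite{Kos}. In Section 3 we show that semipositivity gives monotonicity along certain one-parameter semigroups of contractions. As in \cite{FJP}, the derivative of the spherical measure is obtained from a second order inequality on the solid body. Following Berndtsson \cite{Ber} and Cordero-Erausquin \cite{CE}, that inequality is H\"ormander's estimate, used as a Poincar\'e inequality for circular weights. The semigroups needed to generate all contractions correspond to the facets of the weight polytope of $V$. In Section 4 we verify the algebraic inequality for every facet, and we prove Theorem \ref{main} and its corollaries.

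\section{Hermitian vector bundles on the cone over $X$}

In this section we construct the bundles and compute their curvature. The outcome is Proposition \ref{p:nak}.

\subsection{Notation}
Let $B$ be the invariant form on $\g$ for which long roots have squared length $2$. Write $\g=\p^-\oplus\lf\oplus\p^+$, where $\mathrm{Lie}\,P=\lf\oplus\p^+$ and $\p^\pm$ are abelian. Let $Z$ be the central element of $\lf$ which acts by $\pm1$ on $\p^\pm$. Choose a basis $F_1,\dots,F_n$ of $\p^-$ whose adjoints $E_\alpha=F_\alpha^*\in\p^+$ satisfy $B(E_\alpha,F_\beta)=\delta_{\alpha\beta}$. Then
\[
\sum_\alpha[E_\alpha,F_\alpha]=\gamma Z,
\]
where $\gamma$ is the Fano index of $X$. The highest weight of $V$ is $\varpi=B(Z,\cdot)$, so a unit highest weight vector $\xi_0$ satisfies $\ip{Y\xi_0}{\xi_0}=B(Z,Y)$ for all $Y\in\g$.

Let $C=G\xi_0$ be the punctured cone over $X$, and put $t=\log|\xi|^2$. Since $K_X=\mathcal O(-\gamma)$, there is a $G$-invariant holomorphic volume form $\Upsilon$ on $C$, homogeneous of degree $\gamma$. We normalize it by $|\Upsilon|^2=e^{\gamma t}\,dt\,d\sigma$. Near the line $\C\xi_0$ we use the coordinates $\xi=e^\zeta\exp(zF)\xi_0$, where $zF=\sum z_\alpha F_\alpha$. In these coordinates
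\begin{equation}\label{t}
t=\zeta+\bar\zeta+|z|^2+O(|z|^4).
\end{equation}
As $K$ is transitive on $\Sigma$, invariant tensors need only be computed at $z=0$.

Let $W$ be a nontrivial irreducible $G$-module with a $K$-invariant Hermitian product. Let $z_0$ be the least eigenvalue of $Z$ on $W$, put $N=Z-z_0$, and write
\[
W=W_0\oplus\dots\oplus W_m,\qquad N|_{W_j}=j.
\]
The operators $a=\sum F_\alpha E_\alpha$ and $c=\sum E_\alpha F_\alpha$ are nonnegative, and
\begin{equation}\label{ac}
c-a=\gamma Z,\qquad c=\tfrac12\big(\Cas_\g-\Cas_\lf+\gamma Z\big).
\end{equation}
Here $\Cas_\g$ is the Casimir eigenvalue of $W$, and $\Cas_\lf=\Cas'+Z^2/B(Z,Z)$, where $\Cas'$ is the Casimir operator of $\lf'=[\lf,\lf]$. In particular $a$ and $c$ commute with every $\lf$-equivariant endomorphism of $W$. Also $c=0$ on $W_0$ and $a=0$ on $W_m$.

We identify $u=\sum F_\alpha\otimes u_\alpha\in\p^-\otimes W$ with the tuple $(u_\alpha)$, and define the $\lf$-equivariant maps
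\[
d_0y=(E_\alpha y),\qquad d_0^*u=\sum F_\alpha u_\alpha,\qquad d_1u=(E_\beta u_\alpha-E_\alpha u_\beta)_{\alpha<\beta}.
\]
Then $d_1d_0=0$ and $d_0^*d_0=a$. Let $\hat c$ be the operator on $\p^-\otimes W$ given by the second formula in \eqref{ac}, with $\lf$ acting on the tensor product and with the same number $\Cas_\g$. Equivariance gives $\hat c\,d_0=d_0c$. All other endomorphisms of $W$ act on $\p^-\otimes W$ through the second factor.

The next lemma is a case of Kostant's formula \cite{Kos}.

\begin{lem}\label{l:kos}
Put $(\Gamma u)_\beta=\sum_\alpha[F_\alpha,E_\beta]u_\alpha$. Then $\Gamma=c-\hat c-\gamma$. Moreover, for $u\in\p^-\otimes W_j$,
\begin{equation}\label{box}
|d_1u|^2+|d_0^*u|^2=\ip{\hat c\,u}{u}-\gamma(z_0+j-1)|u|^2.
\end{equation}
\end{lem}

\begin{proof}
Invariance of $B$ gives $\Gamma=\sum Y_i\otimes Y^i$, for dual bases $Y_i,Y^i$ of $\lf$. On $\p^-$ the operator $\Cas_\lf$ equals $\gamma$, because $\sum_\beta[[F_\alpha,E_\beta],F_\beta]=[F_\alpha,\gamma Z]=\gamma F_\alpha$. So $\Cas_\lf$ on the tensor product exceeds $\Cas_\lf$ on $W$ by $2\Gamma+\gamma$, while $Z$ is lowered by $1$. This proves the first formula. Next,
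\[
\ip{\Gamma u}{u}=\sum_{\alpha,\beta}\ip{E_\beta u_\alpha}{E_\alpha u_\beta}-|d_0^*u|^2=\ip{au}{u}-|d_1u|^2-|d_0^*u|^2,
\]
and \eqref{box} follows from \eqref{ac}.
\end{proof}

\subsection{The metric and its curvature}
The subspace $S_o=W_1\oplus\dots\oplus W_m$ is stable under $P$. It defines a holomorphic subbundle $S\subset X\times W$, which we pull back to $C$. Let $\pi:W\to S_o$ be the orthogonal projection. For $t\le0$, let $w(t)$ be the $\lf$-equivariant endomorphism of $S_o$ solving
\begin{equation}\label{ode}
N\dot w=cw-\sum_\alpha F_\alpha wE_\alpha,\qquad w(0)=N^{-1}.
\end{equation}
The system is triangular. With $w_j=w|_{W_j}$ and $w_{m+1}=0$, it reads
\[
w_j(t)=\frac1je^{ct/j}+\frac1j\int_t^0e^{c(t-s)/j}\sum_\alpha F_\alpha w_{j+1}(s)E_\alpha\,ds.
\]
Hence $w(t)$ is positive definite, and $w,\dot w$ grow at most polynomially as $t\to-\infty$. Write $|y|_w^2=\ip{wy}{y}$. Transporting $w$ by $K$, we obtain a Hermitian metric on $S$ over $M=\{\xi\in C:t<0\}$, again denoted by $w$.

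\begin{defn}
The module $W$ is \emph{admissible} if, for all $t\le0$, $1\le j\le m$ and $u\in\p^-\otimes W_j$,
\begin{equation}\label{H}
\cH(u):=|d_1u|_w^2+|\pi d_0^*wu|_{w^{-1}}^2+\big\langle\big((j-1)\dot w-\hat c\,w\big)u,u\big\rangle\ \ge\ 0.
\end{equation}
\end{defn}

\begin{prop}\label{p:nak}
If $W$ is admissible, then the metric $e^{-\gamma t}w$ on $S\to M$ is Nakano semipositive.
\end{prop}

\begin{proof}
We use the holomorphic frame $y\mapsto\exp(zF)y$, $y\in S_o$. The element $k=\exp(zF-\bar zE)$ lies in $K$, and
\[
k^{-1}\exp(zF)=\exp\big(\bar zE+\tfrac12[\bar zE,zF]\big)+O(|z|^3).
\]
The exponential on the right lies in $P$. So, up to terms of third order and pure terms $z_\alpha z_\beta$, $\bar z_\alpha\bar z_\beta$, the metric $w$ has the matrix
\[
H=w+\pi(zF)w+w(\bar zE)+(zF)w(\bar zE)+w[\bar zE,zF],
\]
where $w$ is evaluated at \eqref{t}. The Nakano form of a matrix $H$ is
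\[
-\sum_{i,k}\ip{H_{i\bar k}u_i}{u_k}+\Big|\sum_iH_iu_i\Big|_{H^{-1}}^2.
\]
Let $u_0\in S_o$ be the component along $\partial_\zeta$, and $u\in\p^-\otimes S_o$ the components along the $\partial_{z_\alpha}$. The factor $e^{-\gamma t}$ adds $\gamma|u|_w^2$. Thus, up to a positive factor, the Nakano form at $z=0$ is
\begin{align*}
\cN(u_0,u)={}&\ip{w\Gamma u}{u}-\sum_{\alpha,\beta}\ip{wE_\beta u_\alpha}{E_\alpha u_\beta}+\ip{(\gamma w-\dot w)u}{u}\\
&-2\,\mathrm{Re}\ip{\dot wd_0u_0}{u}-\ip{\ddot wu_0}{u_0}+|\pi d_0^*wu+\dot wu_0|_{w^{-1}}^2.
\end{align*}
By \eqref{ode},
\[
-\sum_{\alpha,\beta}\ip{wE_\beta u_\alpha}{E_\alpha u_\beta}=|d_1u|_w^2-\ip{(cw-N\dot w)u}{u}.
\]
By Lemma \ref{l:kos}, the first line of $\cN$ therefore equals
\[
|d_1u|_w^2+\ip{((N-1)\dot w-\hat c\,w)u}{u}.
\]
So $\cN(0,u)$ is the sum over $j$ of the forms \eqref{H}, and it is nonnegative.

We claim that $(Ny,d_0y)$ lies in the kernel of $\cN$ for every $y\in S_o$. By \eqref{ode},
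\[
w^{-1}(d_0^*wd_0y+\dot wNy)=cy.
\]
Hence the pairing of $(Ny,d_0y)$ with $(u_0,0)$ is
\[
\big\langle\big(-\textstyle\sum F_\alpha\dot wE_\alpha-N\ddot w+c\dot w\big)y,u_0\big\rangle,
\]
which vanishes by the derivative of \eqref{ode}. Since $d_1d_0=0$, $(N-1)d_0=d_0N$ and $\hat c\,d_0=d_0c$, its pairing with $(0,u)$ is
\[
\ip{\dot wd_0Ny-wd_0cy}{u}-\ip{\dot wd_0Ny}{u}+\ip{cy}{d_0^*wu}=0.
\]
This proves the claim. As $N$ is invertible on $S_o$, every $(u_0,u)$ differs from some $(0,u')$ by an element of the kernel. Therefore $\cN\ge0$.
\end{proof}

\section{Monotonicity along semigroups of contractions}

In this section we turn Proposition \ref{p:nak} into an inequality on $\Sigma$.

\subsection{The generators}
For $x=k[\xi_0]\in X$, put $Z_x=\mathrm{Ad}_kZ$ and $N_x=Z_x-z_0$. The image of $N_x$ on $W$ is the fibre $S_x$. Fix $v\in W$, and define the Hermitian element $e_v\in\g$ by $B(e_v,Y)=\ip{Yv}{v}$ for all $Y\in\g$. Consider the operator
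\[
A_v=e_v-z_0|v|^2\qquad\text{on }V.
\]
For $\xi\in\Sigma$ lying over $x$, we have $\ip{A_v\xi}{\xi}=\ip{N_xv}{v}=:q(x)$.

\begin{lem}\label{l:der}
For every smooth function $f$ on $C$,
\[
\frac d{ds}\Big|_{s=0}\int_\Sigma f(e^{sA_v/2}\xi)\,d\sigma=\int_\Sigma\big(q\,\partial_tf+\gamma\ip{Z_xv}{v}f\big)\,d\sigma.
\]
\end{lem}

\begin{proof}
The generator of the flow is $q\,\partial_t+T$, where $T$ is tangent to the level sets of $t$ and independent of $t$. The flow multiplies $|\Upsilon|^2$ by $e^{-\gamma sz_0|v|^2}$. So its divergence with respect to $dt\,d\sigma=e^{-\gamma t}|\Upsilon|^2$ is
\[
-\gamma z_0|v|^2-\gamma q=-\gamma\ip{Z_xv}{v}.
\]
Since $q\,\partial_t$ is divergence free, this is also the divergence of $T$ on $\Sigma$. Integrate by parts.
\end{proof}

\subsection{The $L^2$ estimate}
We use the following form of H\"ormander's theorem, due to Demailly \cite[Th\'eor\`eme 4.1]{Dem}. Let $M$ be a complex manifold of dimension $d$ which admits a complete K\"ahler metric, and let $\omega$ be any K\"ahler form on $M$. Let $S$ be a Hermitian holomorphic bundle whose curvature is at least $\omega\otimes\mathrm{Id}$ in the sense of Nakano. Then every $\bar\partial$-closed, square integrable, $S$-valued $(d,1)$-form $\beta$ can be written as $\bar\partial u$ with $\|u\|\le\|\beta\|_\omega$.

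Our $M=\{t<0\}$ carries the complete K\"ahler form $i\partial\bar\partial(t-\log(-t))$. Indeed, $\log(-t)$ is proper on $M$ and has bounded gradient for this metric.

\begin{prop}\label{p:mono}
Let $W$ be admissible, $v\in W$, and let $\psi$ be a smooth circular plurisubharmonic function on $V$. Then
\[
s\longmapsto\int_\Sigma\exp\big(-\psi(e^{sA_v/2}\xi)\big)\,d\sigma
\]
is nonincreasing.
\end{prop}

\begin{proof}
The function $\psi\circ e^{sA_v/2}$ satisfies the same hypotheses as $\psi$, so it suffices to treat the derivative at $s=0$. Put $f=e^{-\psi}$. For $l\ge1$ let
\[
\chi(t)=-3\log(1-e^{lt}),\qquad \omega=i\partial\bar\partial\chi(t).
\]
Since $\dot\chi,\ddot\chi>0$, the form $\omega$ is K\"ahler on $M$. Give $S$ the metric $e^{-\gamma t-\chi-\psi}w$. By Proposition \ref{p:nak}, its curvature is at least $\omega\otimes\mathrm{Id}$. We identify a section $u$ of $S$ with the top degree form $u\Upsilon$, so that
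\[
\|u\|^2=\int_M|u|_w^2\,fe^{-\chi}\,dt\,d\sigma.
\]

Consider the section $u=\dot\chi(t)N_xv$. At $z=0$ we have $\partial N_x/\partial\bar z_\beta=-[E_\beta,Z]=E_\beta$, and $\omega=i\ddot\chi\,d\zeta\wedge d\bar\zeta+i\dot\chi\sum dz_\alpha\wedge d\bar z_\alpha$. Hence
\[
|u|_w^2=\dot\chi^2Q,\qquad|\bar\partial u|_{\omega,w}^2=\ddot\chi Q+\dot\chi R,
\]
where, at $z=0$,
\[
Q=|Nv|_w^2,\qquad R=\sum_\beta|E_\beta v|_w^2.
\]
The functions $Q$ and $R$ are extended to $M$ by $K$-equivariance. Both $u$ and $\bar\partial u$ are square integrable, because $f$ is bounded on $M$ and $\dot\chi^2e^{-\chi}$, $\ddot\chi e^{-\chi}$, $\dot\chi e^{-\chi}$ are $O(e^{lt})$.

Let $u'$ be a solution of $\bar\partial u'=\bar\partial u$ with $\|u'\|\le\|\bar\partial u\|_\omega$. All the data are invariant under the circle, so after averaging we may assume that $u'$ is invariant too. Then $u-u'$ is a circle invariant holomorphic map $M\to W$. It descends to the compact manifold $X$, and so it is constant. Its value lies in $\bigcap_xS_x$, which is a proper submodule of $W$ and hence zero. Thus $u=u'$, and
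\[
\int_M(\dot\chi^2-\ddot\chi)e^{-\chi}Qf\,dt\,d\sigma\le\int_M\dot\chi e^{-\chi}Rf\,dt\,d\sigma.
\]
Put $\nu_l=\dot\chi e^{-\chi}=3le^{lt}(1-e^{lt})^2$. This is a probability density on $(-\infty,0)$ which vanishes at both ends, and $-\dot\nu_l=(\dot\chi^2-\ddot\chi)e^{-\chi}$. Integrating by parts in $t$,
\[
\int_M\nu_l(t)\big(\partial_t(Qf)-Rf\big)\,dt\,d\sigma\le0.
\]
The bracket is continuous up to $t=0$ and grows at most polynomially in $|t|$. Letting $l\to\infty$, we get
\begin{equation}\label{lim}
\int_\Sigma\big(Q\,\partial_tf+(\partial_tQ-R)f\big)\,d\sigma\le0.
\end{equation}
At $t=0$ and $z=0$, equation \eqref{ode} gives
\[
Q=\ip{Nv}{v},\qquad R=\ip{a(N+1)^{-1}v}{v},\qquad\partial_tQ=\ip{(c-aN(N+1)^{-1})v}{v}.
\]
In the last formula we used that $c=0$ on $W_0$. So on $\Sigma$ we have $Q=q$, and $\partial_tQ-R=\gamma\ip{Z_xv}{v}$ by \eqref{ac}. By Lemma \ref{l:der}, the left side of \eqref{lim} is the required derivative.
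\end{proof}

\section{The facets of the weight polytope}

In this section we find enough admissible modules, and we complete the proofs.

\subsection{The list of modules}
Let $\Pi$ be the convex hull of the Weyl group orbit of $\varpi$. These polytopes and their facets are classical, see \cite{Cox}. Every facet of $\Pi$ has an inner normal which is an extremal weight of one of the following modules $W$.

\begin{center}
\begin{tabular}{l|l|l}
$X$&$\Pi$&$W$\\\hline
Grassmannian of $\C^r$&hypersimplex&$\C^r$ and its dual\\
Lagrangian Grassmannian&cube&$\C^{2r}$\\
quadric&cross-polytope&the spin or half-spin modules\\
spinor variety of $D_r$&demicube&$\C^{2r}$, and the half-spin module\\
&&\quad not having the weight $-\varpi$\\
$E_6/P_1$&Gosset's $2_{21}$&$V$ (dimension $27$), adjoint\\
$E_7/P_7$&Gosset's $3_{21}$&adjoint, module of dimension $912$
\end{tabular}
\end{center}

\begin{prop}\label{p:adm}
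All the modules in the table are admissible.
\end{prop}

The form $\cH$ is $\lf$-invariant. We may therefore check \eqref{H} on each isotypic component of $\p^-\otimes W_j$, where $\hat c$ is a scalar. The weights of $\p^-\otimes W_j$ and of $W_{j-1}$ lie in a single coset of the root lattice of $\lf'$. Within a coset, the minuscule (or trivial) module has the least Casimir eigenvalue. By \eqref{ac}, this gives:
\begin{equation}\label{min}
\text{if $W_{j-1}$ is minuscule or trivial for $\lf'$, then $\hat c\le c|_{W_{j-1}}$ on $\p^-\otimes W_j$.}
\end{equation}
In particular, \eqref{H} holds for $j=1$ whenever $W_0$ is minuscule. The branching rules used below can be found in \cite{Sla}.

\subsection{Modules with $m=1$}
This covers the classical rows of the table, except for the half-spin module of the spinor variety. Here $w$ is a scalar and $d_1=0$. On $W_0$ we have $d_0^*d_0=a=-\gamma z_0$, so $|d_0^*u|^2\le-\gamma z_0|u|^2$. By \eqref{box}, $\hat c\le0$, and \eqref{H} follows.

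\subsection{The half-spin module and the $27$-dimensional module}
In both cases every $W_j$ is minuscule or trivial for $\lf'$. So $a$, $c$ and $w$ act on $W_j$ by scalars $a_j$, $c_j$ and $w_j$.

For the half-spin module, $W_j\cong\Lambda^{2j+1}\C^r$, and the $E_\alpha$ are the products with the basic $2$-forms. Thus $a_j=\binom{r-2j-1}2$ and $c_j=j(2j+1)$. For $E_6$ we have $\gamma=12$, the $W_j$ have dimensions $10,16,1$, and \eqref{ac} gives $(a_j)=(8,1,0)$ and $(c_j)=(0,5,16)$. In both cases
\begin{equation}\label{mon}
a_0\ge a_1\ge\dots\ge a_m=0,\qquad c_1\le c_2/2\le\dots\le c_m/m.
\end{equation}

Put $k_j=\dot w_j/w_j$, $\varrho_j=w_{j+1}/w_j$ and $\delta_j=k_{j+1}-k_j$, with $\varrho_m=\delta_m=0$. Equation \eqref{ode} becomes $jk_j=c_j-a_j\varrho_j$. Differentiating, for $1\le j<m$ we get
\[
\dot\varrho_j=\delta_j\varrho_j,\qquad\dot\delta_j=\frac{a_j\varrho_j}j\,\delta_j-\frac{a_{j+1}\varrho_{j+1}}{j+1}\,\delta_{j+1}.
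\]
By \eqref{mon}, $k_j(0)=c_j/j-a_j/(j+1)$ is nondecreasing in $j$, so $\delta_j(0)\ge0$. Descending induction on $j$ gives $\delta_j(t)\ge0$ for all $t\le0$. Consequently $\varrho_j(t)\le\varrho_j(0)<1$.

The case $j=1$ of \eqref{H} follows from \eqref{min}. For $j\ge2$,
\[
\cH(u)/w_j=\varrho_j|d_1u|^2+\varrho_{j-1}|d_0^*u|^2+\ip{((j-1)k_j-\hat c)u}{u}.
\]
The image of $d_0$ and the kernel of $d_0^*$ are orthogonal for this form. On the image of $d_0$, the form is multiplication by
\[
a_{j-1}\varrho_{j-1}+(j-1)k_j-c_{j-1}=(j-1)\delta_{j-1}\ge0.
\]
On the kernel of $d_0^*$, by \eqref{box}, it is given by the operator
\[
\varrho_j(\hat c+a_{j-1}-c_{j-1})+(j-1)k_j-\hat c.
\]
Since $\varrho_j<1$ and $\hat c\le c_{j-1}$, this operator is at least
\[
\varrho_ja_{j-1}+(j-1)k_j-c_{j-1}=\Big(\frac{j-1}jc_j-c_{j-1}\Big)+\varrho_j\Big(a_{j-1}-\frac{j-1}ja_j\Big),
\]
which is nonnegative by \eqref{mon}.

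\subsection{The adjoint modules of $E_6$ and $E_7$}
Here $(W_0,W_1,W_2)=(\p^-,\lf,\p^+)$ and $\Cas_\g=2\gamma$. For $E_6$ we have $(\gamma,\lf')=(12,D_5)$, and for $E_7$ we have $(\gamma,\lf')=(18,E_6)$. As $W_0$ is minuscule, only $j=2$ remains.

We have $w_2=\frac12e^{\gamma t/2}$, and $\hat c=\gamma-\frac12\Cas'$ on $\p^-\otimes W_2$. On a nontrivial component, $\Cas'$ is at least its value on the adjoint module of $\lf'$, which is $16$, respectively $24$. So $\hat c\le\gamma/3$ there, and $\dot w_2-\hat c\,w_2\ge0$.

The trivial component is spanned by $u=d_0Z$, and $\hat c=\gamma$ on it. On the line $\C Z\subset W_1$ we have $a=c=\gamma$, so \eqref{ode} gives $w=2w_2$ on this line. Hence
\[
\cH(u)=\frac{\gamma^2w_2^2}{2w_2}|Z|^2-\frac\gamma2w_2\cdot\gamma|Z|^2=0.
\]

\subsection{The $912$-dimensional module of $E_7$}
Here $\gamma=18$, $B(Z,Z)=\frac32$, $\Cas_\g=\frac{105}2$ and $z_0=-\frac32$. Under $\lf'=E_6$,
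\[
W_0\cong W_3\cong\lf',\qquad W_1=U_1\oplus\tilde U_1,\qquad W_2=U_2\oplus\tilde U_2,
\]
where $U_i$ has dimension $27$ and $\tilde U_i$ is an exterior square of dimension $351$. The eigenvalue of $\Cas'$ is $0$ on the trivial module, $\frac{52}3$ on the two modules of dimension $27$, $24$ on the adjoint module, and $\frac{100}3$ on $\tilde U_i$. On every other irreducible module it is at least $\frac{100}3$. By \eqref{ac},
\[
\hat c=12-\tfrac12\Cas',\qquad\hat c=\tfrac{65}3-\tfrac12\Cas',\qquad\hat c=\tfrac{92}3-\tfrac12\Cas'
\]
on $\p^-\otimes W_j$ for $j=1,2,3$ respectively. The pair $(a,c)$ equals $(22,13)$ on $U_1$, $(13,22)$ on $U_2$, $(5,14)$ on $\tilde U_2$, and $(0,27)$ on $W_3$. Since $\p^-$ is minuscule, its tensor product with an irreducible module is multiplicity free.

Let $\mathsf P$ and $\tilde{\mathsf P}$ be the projections of $W_2$ onto $U_2$ and $\tilde U_2$. On $U_1$, the operators $\sum F_\alpha\mathsf PE_\alpha$ and $\sum F_\alpha\tilde{\mathsf P}E_\alpha$ are scalars $b$ and $\tilde b$, with $b+\tilde b=22$. To find them, let $u_*$ be a unit $\lf'$-invariant vector in $\p^-\otimes U_1$. It spans the trivial component of $\p^-\otimes W_1$. As $W_0$ has no invariants, $d_0^*u_*=0$, and \eqref{box} gives $|d_1u_*|^2=12+27=39$.

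In the tensor square of $\p^-$, the $27$-dimensional constituent is symmetric, and the dual of $\tilde U_2$ is the antisymmetric part. So the invariant tensor $(E_\beta u_{*\alpha})$ has symmetric $U_2$-component and antisymmetric $\tilde U_2$-component. Thus $d_1u_*$ takes values in $\tilde U_2$, and $|d_1u_*|^2=2\tilde b$. Therefore
\[
\tilde b=\tfrac{39}2,\qquad b=\tfrac52.
\]

Now let $w_1,w_2,\tilde w_2,w_3$ denote the values of $w$ on $U_1,U_2,\tilde U_2,W_3$. Put $x=e^{2t}\in(0,1]$ and $\kappa=e^{7t}/12$. Solving \eqref{ode}, we find
\begin{gather*}
w_3=4\kappa x,\qquad\tilde w_2=\kappa(11-5x),\qquad w_2=\kappa x(13-7x),\\
w_1=\tfrac14\kappa\Delta,\qquad\Delta=143-65x-35x^2+5x^3.
\end{gather*}

\smallskip\noindent\emph{The case $j=1$.} On the nontrivial components $\hat c\le0$. On the trivial one,
\[
\cH(u_*)=39\tilde w_2-12w_1=15\kappa x^2(7-x)>0.
\]

\smallskip\noindent\emph{The case $j=3$.} We have $2\dot w_3=18w_3$, and $\hat c\le14$ except on the component isomorphic to $U_2$. That component is $d_0U_2$, and $\hat c=22$ on it. For a unit vector $y\in U_2$,
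\[
\cH(d_0y)=\frac{169w_3^2}{w_2}-52w_3=\frac{13w_3}{w_2}\cdot28\kappa x^2>0.
\]

\smallskip\noindent\emph{The case $j=2$.} We have
\[
\dot{\tilde w}_2-5\tilde w_2=\kappa(22-20x)>0,\qquad\dot w_2-5w_2=\kappa x(52-42x)>0.
\]
Moreover $\hat c\le5$, except on the component of type $U_1$, where $\hat c=13$. That component is $\tilde{\mathsf P}d_0U_1\oplus\mathsf Pd_0U_1$. By Schur's lemma it suffices to take $u=\tilde s\,\tilde{\mathsf P}d_0y+s\,\mathsf Pd_0y$, with $y\in U_1$ a unit vector and $s,\tilde s\in\C$. By \eqref{box},
\[
|d_1u|^2=22|u|^2-|d_0^*u|^2=b\tilde b\,|s-\tilde s|^2.
\]
Therefore
\[
\cH(u)=b\tilde b\,w_3|s-\tilde s|^2+\frac{|\tilde b\tilde w_2\tilde s+bw_2s|^2}{w_1}+\tilde b(\dot{\tilde w}_2-13\tilde w_2)|\tilde s|^2+b(\dot w_2-13w_2)|s|^2.
\]
Substituting, $\cH(u)/\kappa=h_{11}|\tilde s|^2+2h_{12}\,\mathrm{Re}(\tilde s\bar s)+h_{22}|s|^2$, where
\begin{gather*}
h_{11}=\frac{585x^2(77-46x+5x^2)}\Delta,\qquad h_{12}=-\frac{195x^2(77-70x+5x^2)}\Delta,\\
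h_{22}=65x+35x^2+\frac{25x^2(13-7x)^2}\Delta\ \ge\ 65x.
\end{gather*}
For $0<x\le1$, the number $77-70x+5x^2$ is positive and is at most each of $77-46x+5x^2$ and $\Delta$. As $585\cdot65=195^2$, we obtain $h_{11}h_{22}\ge h_{12}^2$. This completes the proof of Proposition \ref{p:adm}.\qed

\subsection{Proof of Theorem \ref{main}}
We first show that
\begin{equation}\label{exp}
\int_\Sigma e^{-\psi(g\xi)}\,d\sigma\ge\int_\Sigma e^{-\psi(\xi)}\,d\sigma
\end{equation}
for all smooth circular plurisubharmonic $\psi$. This class of functions is preserved by linear maps. So the set of $g$ for which \eqref{exp} holds is a semigroup, and it contains $U(1)\cdot K$.

By the Cartan decomposition, we may then assume that $g=e^{-A}$ with $A=c_0+e$. Here $c_0\in\R$, and $e$ is a Hermitian element of a fixed Cartan subalgebra of $\lf$. The condition $\|g\|\le1$ says that the affine function $\mu\mapsto c_0+\mu(e)$ is nonnegative on $\Pi$. By Farkas' lemma, this function is a nonnegative combination of the affine functions which define the facets of $\Pi$.

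Each facet is defined by $\mu\mapsto B(\eta,\mu)-\min_\Pi B(\eta,\cdot)$, where $\eta$ is an extremal weight of a module $W$ in the table. The minimum is the least eigenvalue $z_0$ of $Z$ on $W$. If $v\in W$ is a unit vector of weight $\eta$, then $e_v$ is the element of the Cartan subalgebra dual to $\eta$. So the operator attached to this facet is $A_v$. These operators commute, and hence $g$ is a product of factors $e^{-sA_v}$ with $s\ge0$. Now \eqref{exp} follows from Propositions \ref{p:mono} and \ref{p:adm}.

Convolution with radial kernels writes any circular plurisubharmonic $\psi\ge0$ as a decreasing limit of smooth ones. So \eqref{exp} holds for such $\psi$ too. Take $\psi=l\max(p-s',0)$ and let $l\to\infty$. This gives
\[
\sigma\{p\circ g\le s'\}\ge\sigma\{p\le s'\}.
\]
Letting $s'$ increase to $s$ proves the theorem.\qed

\subsection{Proof of Corollaries \ref{c:ell} and \ref{c:coh}}
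The case $r=1$ of Corollary \ref{c:ell} is clear. For $r\ge2$, take $X=\mathbb P^{r-1}$, so that $\Sigma$ is the unit sphere and $\C^*\cdot G=\mathrm{GL}_r(\C)$. By continuity, \eqref{exp} also holds for singular contractions $g$, and therefore so does Theorem \ref{main}.

We have $D=\{h<1\}$, where the Minkowski functional $h$ is circular and plurisubharmonic. The hypothesis $AA^*\le A'A'^*$ means that $A=A'g$ with $\|g\|\le1$. Conditionally on $|Y|=\rho$, the vector $Y/\rho$ has law $\sigma$. Apply Theorem \ref{main} to $p(\xi)=h(\rho A'\xi)$ and integrate over $\rho$.

For Corollary \ref{c:coh}, realize $V_l$ in $V^{\otimes l}$, with $\xi_l=\xi_0^{\otimes l}$. The norm of $g$ on $V$ is $\|g\|^{1/l}$. Put
\[
p(\xi)=|\ip{\phi}{\xi^{\otimes l}}|,\qquad g'=\|g\|^{-1/l}g^*.
\]
Then $p$ is circular and plurisubharmonic, $g'$ is a contraction of $V$, and
\[
p(g'k\xi_0)=|\ip{g\phi}{k\xi_l}|/\|g\|.
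\]
The inequality is Theorem \ref{main}, after passing to complements. Finally, write $g=k_0g_+$ with $k_0\in K$ and $g_+$ positive. If $\phi$ is an eigenvector for the largest eigenvalue of $g_+$, then $g\phi=\|g\|k_0\phi$. Equality then holds for every $s$, so the factor $\|g\|$ is optimal.\qed

\end{document}
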